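\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\X{\mathcal X}
\def\A{\mathcal A}
\def\eps{\varepsilon}
\def\vp{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Double layer potentials on polyhedra]
{Double layer potentials of elasticity and hydrodynamics on polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the classical boundary integral equations for the Lam\'e and
Stokes systems obey the Fredholm alternative in the space of continuous
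functions on every polyhedron in $\R^3$. Neumann's series converges on all
polyhedra if the Poisson ratio is at most $0.4669$, whereas for the Stokes
system it can diverge.
\end{abstract}

\subjclass[2020]{Primary: 31B10; Secondary: 35J57, 45P05, 74B05, 76D07}
\keywords{Boundary integral equations, Lam\'e and Stokes systems, polyhedra,
conical singularities, Fredholm radius}

\maketitle

\section{Introduction}

This article is concerned with the solution of the Dirichlet problem with
continuous data for the system
\begin{equation}\label{System}
\Delta u+2\kappa\nabla q=0,\qquad \dv u=(1-\kappa)q,\qquad 0\le\kappa\le1,
\end{equation}
by double layer potentials. For $0<\kappa<1$ this is the Lam\'e system with
Poisson ratio $\nu$, where $\kappa=1/(3-4\nu)$. For $\kappa=1$ it is the Stokes
system, and for $\kappa=0$ Laplace's equation. Given a domain $G\subset\R^3$
with boundary $\Gamma$ and outer normal $n$, one follows Fredholm \cite{Fr} and
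Odqvist \cite{Od} and looks for $u$ in the form
\begin{equation}\label{Potential}
W_\kappa\vp(x)=\frac1{4\pi}\int_\Gamma
\Theta\Bigl(\frac{y-x}{|y-x|}\Bigr)\vp(y)\,d\omega_x(y),\qquad
\Theta(\theta)=(1-\kappa)I+3\kappa\,\theta\theta^t,
\end{equation}
where $d\omega_x(y)=|y-x|^{-3}(y-x)\cdot n(y)\,dS(y)$ is the solid angle seen
from $x$. Let $K\vp=K_\kappa\vp$ be twice the direct value of \eqref{Potential}
on $\Gamma$. The boundary condition $u=f$ becomes $(I+K)\vp=2f$, the exterior
problem leads to $I-K$, and C.~Neumann's iteration produces the formal solution
\begin{equation}\label{Series}
\vp=f+\sum_{j=0}^\infty(-K)^j(f-Kf).
\end{equation}

In the presence of edges and vertices $K$ is not compact on
$C(\Gamma)=C(\Gamma;\C^3)$. Two questions that go back to Radon \cite{Ra} then
arise: are $I\pm K$ Fredholm operators, and is the essential spectral radius of
$K$ less than one? Radon's argument requires the essential norm to be less than
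one, which fails on simple polyhedra already for $\kappa=0$, see \cite{KW}, and
\cite{KrM} for the essential norm when $\kappa>0$. The harmonic case was
settled for polyhedra by Rathsfeld \cite{Rat} and by Grachev and Maz'ya
\cite{GM2}, see also Elschner \cite{El}. For the Lam\'e and Stokes systems
there are results for surfaces with smooth edges or isolated conical points
(\cite{GM1}, \cite{M}), spectral results for plane polygons \cite{Mi}, and an
extensive theory in Lebesgue, Sobolev and Besov spaces on Lipschitz domains
(\cite{DKV}, \cite{FKV}, \cite{MW}). The latter does not include the space
$C(\Gamma)$, and a polyhedron need not be a Lipschitz domain. To our knowledge
both questions have remained open for polyhedra when $\kappa>0$.

In Sections \ref{sec-Potentials} and \ref{sec-Problems} we associate Dirichlet,
Neumann and transmission problems with the eigenfunctions of $K$, and we treat
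these problems on a wedge. Section \ref{sec-Cone} contains the central
estimates, which exclude homogeneous solutions on the model cone at a vertex.
We pass from the models to the polyhedron in Section \ref{sec-Localization},
and Section \ref{sec-Layered} is devoted to a counterexample. In Section
\ref{sec-Main} we obtain our main result, Theorem \ref{Maintheorem}:

\medskip
\noindent
{\bfseries Theorem:} {\itshape Let $G$ be a polyhedron. The operators $I\pm K$
are Fredholm of index zero on $C(\Gamma)$ for all $0\le\kappa\le1$. The
equation $(I+K)\vp=2f$ has a unique continuous solution for every continuous
$f$ if $\kappa<1$. For $\kappa=1$ it is solvable precisely when
$\int_\Gamma f\cdot n\,dS=0$.

Let $\kappa_0=0.8832\ldots$ be the positive root of
$\kappa^2=(\sqrt2-1)(1+\kappa)$, corresponding to $\nu=0.46693\ldots$. If
$\kappa<\kappa_0$, the essential spectral radius of $K$ is less than one, and
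\eqref{Series} converges uniformly. On the other hand, there is a polyhedron on
which the essential spectral radius exceeds one for $\kappa=1$ and for values
$\kappa<1$ arbitrarily close to $1$.}
\medskip

The reduction of an integral equation to boundary value problems is due to
Maz'ya \cite{M}, and model cones were used for the harmonic spectral radius in
\cite{El,Rat}. For systems the difficulty lies in the Neumann and transmission
problems on the cone. The known eigenvalue-free strip for the Neumann problem
(\cite{KM}, \cite{KMR}) requires the cone to be a graph. For the Dirichlet
problem, Kozlov, Maz'ya and Schwab \cite{KMS1,KMS2} symmetrize the operator
pencil by rescaling the radial component of $u$ against the tangential one. We
observe that such a rescaling also symmetrizes the conormal derivative that
belongs to \eqref{Potential}. Three choices of a phase in a single identity
then handle the three problems, without any hypothesis on the shape of the
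cone. We do not know whether $\kappa_0$ is optimal.

\begin{definition}
A polyhedron is a bounded open set $G\subset\R^3$ whose boundary is a connected
closed topological surface, triangulated by finitely many flat triangles.
\end{definition}

Throughout, functions are complex valued, the products $\cdot$ and $:$ are
bilinear, $(\nabla u)_{ij}=\partial_ju_i$, and $e(u)$ is the symmetric part of
$\nabla u$.

\section{Potentials on polyhedral surfaces}\label{sec-Potentials}

Besides boundaries of polyhedra we consider two kinds of model surfaces
$\Gamma$. A \emph{wedge} is the union of two distinct half-planes with a common
edge. A \emph{cone} is the union of the rays from $0$ through a simple closed
geodesic polygon on $S^2$. In all cases $\R^3\setminus\Gamma$ has two
components $G^\pm$, and $n$ points into $G^-$. For the models we put
$\Omega^\pm=G^\pm\cap S^2$, with $0$ on the edge in the case of a wedge. Faces
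are relatively open, and $\rho(x)$ is the distance from $x$ to the union of the
edges. There is $c>0$ such that each ball $B(x,c\rho(x))$ meets at most one
face.

If a face $F$ lies in a plane at distance $d$ from $x$, then
\begin{equation}\label{Angle}
|\omega_x|(F)\le2\pi,\qquad |\omega_x|\bigl(F\setminus B(x,R)\bigr)\le2\pi d/R.
\end{equation}
Hence $W=W_\kappa$ and $K$ are bounded on $L^\infty(\Gamma)$, and $K\vp$ is
defined at every point of a face. That face does not contribute to the
integral. The $x$-derivatives of order $j\ge1$ of the kernel are
$O(|x-y|^{-2-j})$, so
\begin{equation}\label{Far}
|\nabla^jW\vp(x)|\le C_jR^{-j}\|\vp\|_\infty
\quad\text{if $\vp=0$ in $B(x,R)$.}
\end{equation}
If $\vp_j\to\vp$ weak$^*$, then $K\vp_j\to K\vp$ boundedly and pointwise on the
faces. If moreover the $\vp_j$ vanish in a ball $B$, the convergence is uniform
in $\frac12B$ by \eqref{Far}.

The pseudostress of a solution of \eqref{System} is the tensor
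$$
\sigma=\nabla u+\kappa(\nabla u)^t+\kappa(1+\kappa)qI.
$$
It satisfies $\dv\sigma=0$, and the associated energy density is
\begin{equation}\label{Energy}
\E(u)=\sigma:\nabla\bar u=(1+\kappa)|e(u)|^2+(1-\kappa)|\nabla u-e(u)|^2
+\kappa(1-\kappa^2)|q|^2 .
\end{equation}
The next two lemmas collect classical facts.

\begin{lemma}\label{Jumps}
Let $\vp\in L^\infty(\Gamma)$, $u=W\vp$, and $q=\dv W_0\vp$.
\begin{enumerate}[i)]
\item $(u,q)$ solves \eqref{System} in $G^\pm$. At a point of a face where
$\vp$ is continuous, $u$ has the limits $u^\pm=\frac12(K\vp\pm\vp)$.
\item Near a point of a face where $\vp$ is smooth, $u$ and $q$ are smooth up
to $\Gamma$ from both sides, and $\sigma^+n=\sigma^-n$.
\item If $K\vp-\zeta\vp$ is constant for some $\zeta\ne0$, then $\vp$ is smooth
on the faces, and
\begin{equation}\label{Tame}
|\nabla^ju|+\rho|\nabla^jq|\le C_j\rho^{-j}\quad\text{in $G^\pm$ for all }j\ge0.
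\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For i) and ii) it suffices to consider a compactly supported density on the
plane $x_3=0$, with $n=-e_3$. Let $V$ be its harmonic single layer potential,
with kernel $(4\pi|x-y|)^{-1}$, and let $h=\dv V$. Then
$$
u=-\partial_3V+\kappa x_3\nabla h,\qquad q=-\partial_3h,
$$
which gives \eqref{System} and the smoothness. As $x_3\to\pm0$ the kernel of
$W$ is an approximate identity of mass $\pm\frac12I$. With primes denoting
tangential parts, we find on either side of the plane
$$
\sigma e_3=\bigl(\Delta'V'+\kappa\nabla'\dv'V',\ (1+\kappa)\Delta'V_3\bigr).
$$
Only tangential derivatives of $V$ occur, so there is no jump.

In iii), \eqref{Far} shows that $|\nabla^j\vp|\le C_j\rho^{-j}$ on the faces.
Split $\vp$ by a smooth cut-off function supported in $B(x,c\rho(x))$. The far
part is estimated by \eqref{Far}, and the near part by the formulas above and
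scaling.
\end{proof}

\begin{lemma}\label{Constants}
On a wedge or a cone, $K$ acts on constant vectors as a matrix of norm less
than one. On the boundary of a polyhedron, $K$ fixes the constants and
preserves $C(\Gamma)$, and for $\vp\in C(\Gamma)$ the potential $W\vp$ extends
continuously to the closures of $G^\pm$.
\end{lemma}
\begin{proof}
Put $\Theta(\Omega)=\frac1{4\pi}\int_\Omega\Theta\,d\theta$, so that
$\Theta(S^2)=I$. For a model surface, the ray from $x$ in almost any direction
$\theta$ has intersection number $1_{G^+}(x)-1_{\Omega^+}(\theta)$ with
$\Gamma$. Thus $Kc=(\Theta(\Omega^-)-\Theta(\Omega^+))c$ for $c\in\C^3$. The two
matrices are positive definite with sum $I$, which proves the first assertion.

For a polyhedron we get $Wc=1_Gc$ in the same way. If $\vp\in C(\Gamma)$ and
$x_0\in\Gamma$, then $W(\vp-\vp(x_0))$ is continuous at $x_0$ by \eqref{Angle}
and \eqref{Far}. So $W\vp$ has one-sided limits $u^\pm$ at all points of
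$\Gamma$, and $K\vp=2u^+-\vp$ is continuous.
\end{proof}

\section{The associated boundary value problems}\label{sec-Problems}

\begin{definition}
A solution of \eqref{System} is called tame if it is smooth up to the faces and
satisfies \eqref{Tame}. We consider three homogeneous problems, with conditions
imposed on the faces:
\begin{itemize}
\item[(D)] $u$ is given on one of $G^\pm$, and $u=0$.
\item[(N)] $u$ is given on one of $G^\pm$, and $\sigma n=0$.
\item[(T)] $u$ is given on both, $u^+=u^-$, and $\sigma^+n=\gamma\sigma^-n$,
where $\gamma\ne0$ and $\Re\gamma\ge0$.
\end{itemize}
We put $\beta=1$, except that $\beta=\gamma$ on $G^-$ in problem (T). A
solution is called trivial if $u$ is constant and $\sigma=0$.
\end{definition}

\begin{remark}\label{Reduction}
Let $K\vp=\zeta\vp$ with $|\zeta|\ge1$, and $u=W\vp$. By Lemma \ref{Jumps}, $u$
is tame and $u^\pm=\frac12(\zeta\pm1)\vp$. If $\zeta\ne\pm1$, the field equal
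to $2u/(\zeta\pm1)$ in $G^\pm$ has trace $\vp$ and solves (T) with
$\gamma=(\zeta-1)/(\zeta+1)$. If $\zeta=\mp1$, then $u$ solves (D) in $G^\pm$,
and if $\sigma$ vanishes there, $u$ solves (N) on the other side. When all
these solutions are trivial, $\vp$ is constant. On a model surface Lemma
\ref{Constants} then gives $\vp=0$.
\end{remark}

\begin{lemma}\label{FiniteEnergy}
For a tame solution of \textup{(D)}, \textup{(N)} or \textup{(T)}, $\nabla u$
and $q$ are square integrable on bounded sets. For Lipschitz functions
$\chi\ge0$ of compact support we have, with $C$ depending only on $\gamma$,
\begin{equation}\label{Caccioppoli}
\int\chi\,\E(u)\le C\int|u|\,|\sigma|\,|\nabla\chi| .
\end{equation}
\end{lemma}
\begin{proof}
If $\chi$ vanishes near the edges, Green's formula gives
$\int\beta\chi\E(u)=-\int\beta\,\bar u\cdot\sigma\nabla\chi$, and
\eqref{Caccioppoli} follows because $\Re\gamma\ge0$. Multiply a general $\chi$
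by a function that rises from $0$ to $1$ on $\{\eps<\rho<2\eps\}$. This set has
locally measure $O(\eps^2)$, so by \eqref{Tame} the right-hand side stays
bounded as $\eps\to0$. Hence $\E(u)$ is locally integrable.

For $\kappa<1$ this proves the first assertion. For $\kappa=1$ we cut bounded
parts of $G^\pm$ into tetrahedra. On each of them $u\in H^1$ by Korn's
inequality, hence $\nabla q\in H^{-1}$, and $q\in L^2$ by the lemma of Lions
and Ne\v cas. Now that $\sigma$ is locally in $L^2$, logarithmic cut-offs along
the edges, whose gradients tend to zero in $L^2$, give \eqref{Caccioppoli} in
general.
\end{proof}

\begin{proposition}\label{Wedge}
On a wedge, $K-\zeta$ is injective on $L^\infty$ for $|\zeta|\ge1$ and all
$\kappa\in[0,1]$.
\end{proposition}
\begin{proof}
By Remark \ref{Reduction} we have to show that tame solutions are trivial.
Recall that $\nabla^2u$ is a linear function of $\nabla e(u)$. By
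\eqref{System}, so is $\nabla\sigma$.

Let $t$ be the coordinate along the edge, and let $v$ be the convolution of $u$
in $t$ with a test function. For $\ell\ge1$, $v_\ell=\partial_t^\ell v$ is a
tame solution whose stress $\sigma_\ell$ satisfies
$|v_\ell||\sigma_\ell|\le C\rho^{-1}(1+\rho)^{-2}$. This bound is integrable
over a cross-section, so \eqref{Caccioppoli} yields
\begin{equation}\label{Slab}
\int_{|t|<L}\E(v_\ell)\le C\int_{L<|t|<L+1}|v_\ell||\sigma_\ell|\le C'
\end{equation}
for all $L$. In particular $e(v_1)\in L^2$. All derivatives of $v_1$ are
bounded away from the edge, so $\nabla e(v_1)$, and with it $v_3$, tends to
zero along each line parallel to the edge. Dominated convergence in
\eqref{Slab} gives $\E(v_3)=0$. Thus $v_3$ is a bounded rigid motion, hence
constant, hence zero. Since $v$ is bounded, it is independent of $t$, and so
are $u$ and $\sigma$.

We now apply Green's formula on the part $\{\eps<\rho<R\}$ of a cross-section.
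The terms on the two circles are bounded by \eqref{Tame}, so the cross-section
has finite energy. In view of \eqref{Tame} this forces $\rho\,e(u)$, and then
$\rho^2\nabla\sigma$, to tend to zero as $\rho\to0$ and as $\rho\to\infty$.
Integrating along rays from infinity we get $\rho\sigma\to0$ at both ends. The
terms on the circles therefore vanish in the limit, and $\E(u)=0$. It follows
that $u$ and $\sigma$ are constant on each side, and $\sigma=0$ by
\eqref{Tame}.
\end{proof}

\section{Homogeneous solutions on the model cone}\label{sec-Cone}

Write $x=r\theta$ with $\theta\in S^2$. We consider $u=r^\lambda U(\theta)$ and
$q=r^{\lambda-1}q(\theta)$ with $\dv u=(1-\kappa)q$, where $U$ belongs to a
space $\mathcal H$ and $q(\theta)$ to $L^2(\Omega)$. Here
$\mathcal H=H^1_0(\Omega)$ for (D) and $\mathcal H=H^1(\Omega)$ for (N), with an
arbitrary domain $\Omega\subset S^2$. For (T) we take $\Omega=S^2$ and
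$\mathcal H=H^1(S^2)$. With $\lambda'=-1-\lambda$ we call $u$ a \emph{weak
solution of degree $\lambda$} if
\begin{equation}\label{Weak}
\int_\Omega\beta\,\sigma:\nabla(r^{\lambda'}\tilde U)\big|_{r=1}\,d\theta=0
\quad\text{for all }\tilde U\in\mathcal H.
\end{equation}
This is the usual weak formulation, tested with $\chi(r)r^{\lambda'}\tilde U$
for $\chi\in C_0^\infty(0,\infty)$. The term containing $\chi'$ drops out
because $\int\chi'\,dr=0$. A tame homogeneous solution on a cone is a weak
solution, by Lemma \ref{FiniteEnergy} and the density in $\mathcal H$ of smooth
fields vanishing near the corners.

Let $-1\le\Re\lambda\le0$, and introduce
\begin{gather*}
A=1+2\kappa,\qquad k=\frac{1-\kappa}{1+\kappa},\qquad
\eta=\frac{2\kappa^2}{1+\kappa},\\
z=\lambda\lambda'=z_1+iz_2,\qquad N=2+\eta z,\qquad
m=1-\kappa\lambda,\qquad m'=1-\kappa\lambda'.
\end{gather*}
One checks that
\begin{equation}\label{Relations}
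z_2^2\le z_1,\qquad \eta\le\kappa,\qquad Ak=1-\eta\le2(1-\kappa),\qquad
2mm'=(1+\kappa)N,
\end{equation}
and that $z_1>0$ unless $\lambda\in\{0,-1\}$. We write
$$
U=a\theta+\frac wm,\qquad \tilde U=\tilde a\theta+\frac{\tilde w}{m'},\qquad
P=\frac{1+\kappa}{2m'}\bigl((1+\kappa)q-\lambda a\bigr),
$$
with $w,\tilde w$ tangent to the sphere. Derivatives of these quantities are
taken on $S^2$. Let $Dw$ be the trace-free symmetric part of $\nabla w$, and
put $g=\nabla a-w$ and $\tilde g=\nabla\tilde a-\tilde w$.

\begin{lemma}\label{Symmetrization}
The relation $\dv u=(1-\kappa)q$ is equivalent to $\dv w+Na=kNP$, and at $r=1$
the product $\sigma:\nabla(r^{\lambda'}\tilde U)$ equals
\begin{multline}\label{Form}
Az\,a\tilde a+g\cdot\tilde g+P(\dv\tilde w+N\tilde a)\\
+N^{-1}\bigl(2(1-\kappa)z\,w\cdot\tilde w+2Dw:D\tilde w
+k\rot w\,\rot\tilde w\bigr).
\end{multline}
\end{lemma}
\begin{proof}
Put $v=w/m$ and $\tilde v=\tilde w/m'$. In radial and tangential blocks,
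$$
\nabla u=\begin{pmatrix}\lambda a&(\nabla a-v)^t\\
\lambda v&\nabla v+aI\end{pmatrix}.
$$
The off-diagonal blocks contribute
\begin{multline*}
\nabla a\cdot\nabla\tilde a-m\,v\cdot\nabla\tilde a-m'\nabla a\cdot\tilde v
+(z+1+\kappa)v\cdot\tilde v\\
=g\cdot\tilde g+(1-\kappa^2)z\,v\cdot\tilde v .
\end{multline*}
The trace-free part of the tangential block contributes
$(1+\kappa)Dv:D\tilde v+\frac12(1-\kappa)\rot v\,\rot\tilde v$. Let
$s=\dv v+2a$, and define $\tilde s$ likewise. Since $s=(1-\kappa)q-\lambda a$,
the remaining terms are
$$
(1+\kappa)\bigl(za\tilde a+\tfrac12s\tilde s
+\kappa q(\tilde s+\lambda'\tilde a)\bigr)
=Az\,a\tilde a+m'P\Bigl(\tilde s+\frac{2\kappa\lambda'}{1+\kappa}\tilde a\Bigr).
$$
By \eqref{Relations} the last bracket is $(\dv\tilde w+N\tilde a)/m'$, and
\eqref{Form} follows. In the same way
$\dv w+Na=m\bigl(s+\frac{2\kappa\lambda}{1+\kappa}a\bigr)$, which equals $kNP$
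if and only if $s=(1-\kappa)q-\lambda a$.
\end{proof}

We shall test with $(\tilde a,\tilde w)=(\bar a,\tau\bar w)$, where $|\tau|=1$.
Setting $Q=2|Dw|^2+k|\rot w|^2+k|NP|^2$, we obtain from \eqref{Form} the
expression
\begin{multline}\label{Identity}
b_\tau=Az|a|^2+|g|^2+\frac\tau N\bigl(2(1-\kappa)z|w|^2+Q\bigr)\\
+(1-\tau)\,g\cdot\bar w+(N-\tau\bar N)P\bar a,
\end{multline}
and every weak solution satisfies $\int_\Omega\beta\,b_\tau=0$.

\begin{theorem}\label{Strip}
Let $-1\le\Re\lambda\le0$ and $\lambda\ne-1$. All weak solutions of degree
$\lambda$ of \textup{(D)} and \textup{(N)} are trivial. If $\kappa<\kappa_0$,
the same holds for \textup{(T)}.
\end{theorem}

The assertion about (D) is known, see \cite[Chapters 3 and 5]{KMR}. We include
it because its proof takes only a few lines.

\begin{proof}
It suffices to show that $u$ is constant, for then $\kappa q$ is locally
constant and homogeneous of degree $\lambda-1\ne0$. If $\lambda=0$, then
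$b_1=|g|^2+Q/2$, and so $g$, $Dw$ and $\dv w+2a$ vanish. This says that
$e(u)=0$, and a rigid motion of degree zero is constant. From now on $z_1>0$,
and we show that $a=0$ and $g=0$. Norms are taken in $L^2$.

\emph{Problem} (D). We take $\tau=N/\bar N$. Then
$$
\Re(\bar Nb_\tau)\ge2Az_1|a|^2+2|g|^2+k|NP|^2+2\eta z_2\Im(g\cdot\bar w).
$$
Integration by parts gives
$\Im\int g\cdot\bar w=-k\,\Im\int a\overline{NP}-\eta z_2\|a\|^2$. Hence the
integral of the last term is at least $-3\eta^2z_2^2\|a\|^2-k\|NP\|^2$. As
$3\eta^2z_2^2\le3\kappa z_1<2Az_1$, the claim follows.

\emph{Problem} (N). We take $\tau=1$ and get
$Az_1\|a\|^2+R+\Re\bigl(2i\eta z_2\int P\bar a\bigr)=0$, where
$$
R\ge\|g\|^2+|N|^{-2}\bigl(2(1-\kappa)\eta|z|^2\|w\|^2+4\|Dw\|^2\bigr).
$$
Extend $a$ and $P$ by zero to $S^2$, let $a_0$ and $P_0$ be their means, and
let $P_1=P-P_0$. The test field $(\tilde a,\tilde w)=(1,0)$ gives
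$NP_0=-Aza_0$, so that
$$
\Re(2i\eta z_2P_0\bar a_0)=4A\eta z_2^2|a_0|^2/|N|^2\ge0 .
$$
Next solve $\Delta\psi=\bar P_1$ on the whole sphere. The spectral gap and
Bochner's formula show that $\|\nabla\psi\|$ and $\|D\nabla\psi\|$ are at most
$\|P_1\|/\sqrt2$. The test field $(0,\nabla\psi)$ therefore gives
$$
\|P_1\|\le\frac{\|g\|}{\sqrt2}
+\frac{\sqrt2}{|N|}\bigl((1-\kappa)|z|\,\|w\|+\|Dw\|\bigr).
$$
By the Cauchy--Schwarz inequality,
$\eta^2\|P_1\|^2\le(\eta^2+\eta(1-\kappa))R\le\kappa R$. Altogether
$$
Az_1\|a\|^2+R\le2\eta|z_2|\,\|P_1\|\,\|a\|\le2\sqrt{\kappa z_1R}\,\|a\|.
$$
Since $\kappa<A$, this implies $a=0$ and $R=0$.

\emph{Problem} (T). The condition $\kappa<\kappa_0$ means $\eta<2\sqrt2-2$,
that is, $\delta:=\eta^2/(4-4\eta)<1$. We take $\tau=N/|N|$. The integral of
$b_\tau$ over $\Omega^+$ or $\Omega^-$ has the form $B=zX+Y+Z$ with
\begin{gather*}
X=A\|a\|^2+\frac{2(1-\kappa)}{|N|}\|w\|^2,\qquad
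Y\ge\|g\|^2+k|N|\,\|P\|^2,\\
Z=(1-\tau)\int\bigl(g\cdot\bar w-|N|P\bar a\bigr).
\end{gather*}
We have $|1-\tau|^2|N|=2(|N|-\Re N)\le\eta^2z_2^2/2$. Together with
\eqref{Relations} this yields
$$
|Z|^2\le\frac{|1-\tau|^2|N|}{1-\eta}\,XY\le2\delta z_1XY .
$$
Let $\alpha=\arg z\in(-\frac\pi2,\frac\pi2)$ and
$\vartheta=\frac\alpha2\pm\frac\pi4$. The numbers $\cos(\alpha-\vartheta)$ and
$\cos\vartheta$ are positive with product $\frac12\cos\alpha$, so
$$
\Re\,e^{-i\vartheta}(zX+Y)=|z|X\cos(\alpha-\vartheta)+Y\cos\vartheta
\ge\sqrt{2z_1XY}.
$$
Consequently $\Re(e^{-i\vartheta}B)>0$ for both values of $\vartheta$, unless
$X=Y=0$. The nonzero values of $B$ thus lie in a fixed open sector of angle
$\pi/2$. But $B^++\gamma B^-=0$ with $\gamma\ne0$ and $\Re\gamma\ge0$. Hence
$B^\pm=0$, and $X=Y=0$ on both sides.
\end{proof}

\section{Localization at edges and vertices}\label{sec-Localization}

We call $(\kappa,\zeta)$ \emph{admissible} if $0\le\kappa\le1$ and
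$\zeta=\pm1$, or if $0\le\kappa<\kappa_0$ and $|\zeta|\ge1$. We argue by
blow-up, and pass to subsequences without further mention.

\begin{lemma}\label{EdgeLemma}
Let $\Gamma$ be a cone or the boundary of a polyhedron, and let $|\zeta|\ge1$.
Suppose that $\vp_j\to0$ weak$^*$ and that $(K-\zeta)\vp_j\to0$ in $L^\infty$
on bounded sets. Then $K\vp_j\to0$ uniformly on every compact set that contains
no vertex.
\end{lemma}
\begin{proof}
Otherwise there are points $x_j$ of a face with $|K\vp_j(x_j)|\ge\eps>0$ that
converge to a point $x$ which is not a vertex. Let $B$ be a small ball about
$x$. Since $K((1-1_B)\vp_j)\to0$ uniformly in $\frac12B$, the point $x$ lies on
an edge. Regard $1_B\vp_j$ as a function on the corresponding wedge. A
translation along the edge and a dilation move $x_j$ to a fixed point $x_*$ of
a face. The dilation factors tend to infinity, and the images of $\frac12B$
exhaust $\R^3$. A weak$^*$ limit $\psi$ of the transformed densities therefore
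satisfies $K\psi=\zeta\psi$ and $|K\psi(x_*)|\ge\eps$. This contradicts
Proposition \ref{Wedge}.
\end{proof}

\begin{proposition}\label{ConeInjective}
On a cone, $K-\zeta$ is injective on $L^\infty$ for admissible
$(\kappa,\zeta)$.
\end{proposition}
\begin{proof}
Suppose that the kernel is nonzero. Dilations act on it isometrically, and
averaging shows that the closed subspace on which they act strongly
continuously is nonzero as well. The generator of a strongly continuous group
of isometries has nonempty spectrum, which lies on $i\R$ and consists of
approximate eigenvalues \cite[Chapter IV]{EN}. Hence there are $\lambda\in i\R$
and $\vp_j$ in the kernel with
$$
\|\vp_j\|_\infty=1,\qquad
\|\vp_j(s\,\cdot)-s^\lambda\vp_j\|_\infty\to0\quad\text{for all }s>0.
$$
After a dilation we may assume that $|K\vp_j|\ge\frac12$ at some point of a
face on the unit sphere. A weak$^*$ limit $\vp$ belongs to the kernel, is
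homogeneous of degree $\lambda$, and is nonzero by Lemma \ref{EdgeLemma}.
However, $W\vp$ is then homogeneous of degree $\lambda$, and Theorem
\ref{Strip} and Remark \ref{Reduction} give $\vp=0$.
\end{proof}

\begin{proposition}\label{Fredholm}
On the boundary of a polyhedron, $K-\zeta$ is Fredholm of index zero on
$C(\Gamma)$ for admissible $(\kappa,\zeta)$.
\end{proposition}
\begin{proof}
We claim that a bounded sequence in $L^\infty(\Gamma)$ with
$\|(K-\zeta)\vp_j\|_\infty\to0$ has a norm convergent subsequence. Subtracting
a weak$^*$ limit, we may assume that $\vp_j\to0$ weak$^*$, and it suffices to
show that $K\vp_j\to0$ uniformly. If this fails, then by Lemma \ref{EdgeLemma}
there are points $x_j$ of faces that tend to a vertex, say $0$, with
$|K\vp_j(x_j)|\ge\eps$. For a small ball $B$ about $0$ consider
$\psi_j(x)=(1_B\vp_j)(|x_j|x)$ on the tangent cone. As before,
$(K-\zeta)\psi_j\to0$ uniformly on bounded sets, and
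$|K\psi_j(x_j/|x_j|)|\ge\eps/2$ for large $j$. By Proposition
\ref{ConeInjective} we have $\psi_j\to0$ weak$^*$, in contradiction with Lemma
\ref{EdgeLemma}.

The claim shows that $K_\kappa-\zeta$ has finite dimensional kernel and closed
range in $C(\Gamma)$. It depends continuously in norm on $(\kappa,\zeta)$, so
its index is constant on the connected set of admissible pairs. For $\kappa=0$
and large $\zeta$ it is invertible.
\end{proof}

\section{A layered cone for the Stokes system}\label{sec-Layered}

In this section $\kappa=1$ and $\lambda=i/2$. Thus $z=\frac14-\frac i2$ and
$N=z+2$, and
\begin{equation}\label{Sign}
c:=\tfrac23z(z+2)(2z+3)\quad\text{satisfies}\quad\Re c=-\tfrac5{48}<0 .
\end{equation}
Let $\X$ be the space of all $(a,w)\in H^1(S^2)$ with $\dv w+Na=0$. For
measurable $\Omega\subset S^2$ and $\Re\gamma>0$, put $\beta=1$ on $\Omega$ and
$\beta=\gamma$ elsewhere. Let $\A_\Omega(\gamma):\X\to\X^*$ be the operator of
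the bilinear form
\begin{equation}\label{StokesForm}
\int_{S^2}\beta\bigl(3z\,a\tilde a+g\cdot\tilde g+2N^{-1}Dw:D\tilde w\bigr).
\end{equation}
The map $(a,w)\mapsto\dv w+Na$ sends $(-\psi,\nabla\psi)$ to $(\Delta-N)\psi$,
so it is onto $L^2$, on the sphere and on every subdomain. We can therefore
recover $P$ as a Lagrange multiplier. By Lemma \ref{Symmetrization}, the kernel
of $\A_\Omega(\gamma)$ consists of the solutions of \eqref{Weak} on $S^2$.

Our example is a thin viscous plate, separated from two viscous caps by films
of much smaller, complex viscosity.

\begin{lemma}\label{Layers}
Let $t=\theta_3$ and $\Omega_h=\{|t|<h\}\cup\{|t|>2h\}$. For small $h>0$ there
is $\gamma$ with $\Re\gamma>0$ such that $\A_{\Omega_h}(\gamma)$ is not
injective.
\end{lemma}
\begin{proof}
The elements of $\X$ that are invariant under the group $O(2)$ fixing the axis
have the form $a=F'(t)$, $w=-NF(t)\nabla t/(1-t^2)$. By averaging, it suffices
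to test such a field with fields of the same kind. With
$$
H=F'+\frac{2tF}{1-t^2},\qquad M=\beta\bigl((1-t^2)F''+NF\bigr),
$$
the form \eqref{StokesForm} becomes
$$
2\pi\int_{-1}^1\Bigl[\beta(3zF'\tilde F'+NH\tilde H)
+M\Bigl(\tilde F''+\frac{N\tilde F}{1-t^2}\Bigr)\Bigr]dt.
$$
We thus need a nonzero continuous solution $(F,F',M,S)$ of
\begin{equation}\label{ODE}
\begin{gathered}
F''=\frac{M/\beta-NF}{1-t^2},\qquad M'=S+\beta(3zF'+NH),\\
S'=-\frac{N(M+2\beta tH)}{1-t^2}
\end{gathered}
\end{equation}
that comes from smooth Stokes flows near the poles. We take $F$ even, that is
$F'(0)=S(0)=0$. We put $\gamma=h^6\mu$ and use the variables
$V=(F,\,hF',\,h^{-4}M,\,h^{-3}S)$.

\emph{The plate $0\le t\le h$.} The even solutions with $(F,M)(0)=(1,0)$ and
$(0,1)$ satisfy, respectively,
\begin{align*}
M&=-2zNt^2+O(t^4),& S&=\tfrac23zN(N+1)t^3+O(t^5),\\
M&=1+O(t^2),& S&=-Nt+O(t^3).
\end{align*}
The combination with $F(0)=1$ and $M(h)=0$ has $S(h)=-ch^3+O(h^5)$. Hence the
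values $V(h)$ form a plane with a basis that tends to $(1,0,0,-c)$ and
$(0,0,1,0)$ as $h\to0$.

\emph{The cap $t\ge2h$.} Let $p_\lambda=r^\lambda P_\lambda(t)$ be the harmonic
function built from the Legendre function. Then $\nabla p_{\lambda+1}$ and
$\nabla(x_3p_\lambda)-2p_\lambda e_3$ are two independent Stokes flows of
degree $\lambda$, smooth for $t>-1$. A combination with $M(0)=S(0)=0$ solves
(N) on the upper hemisphere, so it vanishes by Theorem \ref{Strip}. For these
flows we therefore have $|F|+|F'|\le C(|M|+|S|)$ near $t=0$. Their values
$V(2h)$ form a plane with a basis that tends to $(0,0,1,0)$ and $(0,0,0,1)$.

\emph{The film $t=h(1+s)$, $0\le s\le1$.} Here \eqref{ODE} reads
$$
dV/ds=(V_2,\ V_3/\mu,\ V_4,\ 0)+O(h^2)V,
$$
locally uniformly in $\mu\ne0$. The determinant that expresses the matching of
the two planes is holomorphic in $\mu$, and as $h\to0$ it tends to
$$
\det\begin{pmatrix}1-c/(6\mu)&1/(2\mu)\\-c/(2\mu)&1/\mu\end{pmatrix}
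=\frac{\mu+c/12}{\mu^2}.
$$
By Hurwitz's theorem and \eqref{Sign}, it has a zero with $\Re\mu>0$ for small
$h$.
\end{proof}

\begin{lemma}\label{Polygon}
There are a domain $\Omega$ bounded by a simple closed geodesic polygon and a
number $\gamma$ with $\Re\gamma>0$ such that $\A_\Omega(\gamma)$ is not
injective.
\end{lemma}
\begin{proof}
The antilinear map $(a,w)\mapsto(\bar a,N\bar w/\bar N)$ is a bijection of
$\X$. With this test field the principal part of \eqref{StokesForm} is
$\int\beta(|\nabla a|^2+2|Dw|^2/\bar N)$. The numbers
$1,\gamma,1/\bar N,\gamma/\bar N$ lie in an open half-plane, and
$\|\nabla w\|^2=2\|Dw\|^2+\|w\|^2$ on $S^2$. Hence G{\aa}rding's inequality
holds, $\A_\Omega(\gamma)$ is Fredholm of index zero, and
\begin{equation}\label{Garding}
\|U\|_{H^1}\le C\bigl(\|\A_\Omega(\gamma)U\|+\|U\|_{L^2}\bigr),\qquad U\in\X,
\end{equation}
uniformly in $\Omega$ and locally uniformly in $\gamma$. The operator
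$\A_\Omega(1)$ is invertible by Theorem \ref{Strip}, applied to (N) on $S^2$.

Fix $\Omega_h$, $\gamma_0$ and a null vector $U_0\ne0$ from Lemma \ref{Layers}.
By the analytic Fredholm theorem there is a closed disc
$\mathcal D\subset\{\Re\gamma>0\}$ about $\gamma_0$ such that $\A_{\Omega_h}$
is invertible on $\partial\mathcal D$. Cut a narrow slit across the band
$|t|<h$, and on the opposite meridian join the band to each cap by a narrow
channel. The resulting set is a topological disc. Consequently there are
domains $\Omega_j$, bounded by simple geodesic polygons, that converge to
$\Omega_h$ in measure.

For large $j$ the inverses of $\A_{\Omega_j}$ exist and are uniformly bounded
on $\partial\mathcal D$. Otherwise there are unit vectors $U_j$ and
$\gamma_j\to\gamma\in\partial\mathcal D$ with $\A_{\Omega_j}(\gamma_j)U_j\to0$.
Their weak limit lies in the kernel of $\A_{\Omega_h}(\gamma)$, so it is zero,
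which contradicts \eqref{Garding}. If the $\A_{\Omega_j}$ were invertible on
all of $\mathcal D$, the maximum principle would bound
$\A_{\Omega_j}(\gamma_0)^{-1}$ uniformly. This is impossible because
$\A_{\Omega_j}(\gamma_0)U_0\to0$.
\end{proof}

\begin{proposition}\label{Eigenfunction}
There are a cone $\Gamma$ and a nonzero continuous function $\vp$ on
$\Gamma\setminus\{0\}$, homogeneous of degree $i/2$, with $K_1\vp=\zeta\vp$ and
$|\zeta|>1$.
\end{proposition}
\begin{proof}
Take $\Omega^+=\Omega$ and $\gamma$ from Lemma \ref{Polygon}, and note that
$\gamma\ne1$. We obtain a solenoidal field $u=r^\lambda U\ne0$ in
$H^1_{\rm loc}(\R^3)$ with $\sigma\in L^2_{\rm loc}$ and $\dv(\beta\sigma)=0$.
The equation holds across the origin, which has capacity zero.

Meyers' argument \cite{Me} shows that $U$ is continuous. Indeed, let $u_1$ be a
solenoidal field of compact support, obtained by cutting off a local $H^2$
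vector potential of $u$. Let $\Pi$ be the orthogonal projection of $L^2(\R^3)$
onto the closure of the strains of solenoidal fields. The terms produced by the
cut-off give $\Pi(\beta e(u_1))=f$ with $f\in L^2\cap L^6$. For small $\eps>0$
we have $\|1-\eps\beta\|_\infty<1$ and
$e(u_1)=\Pi((1-\eps\beta)e(u_1))+\eps f$. Since $\Pi$ is a singular integral
operator, its norm in $L^p$ tends to $1$ as $p\to2$. Iteration gives
$e(u_1)\in L^p$ for some $p>2$. By Korn's inequality and homogeneity,
$U\in W^{1,p}(S^2)\subset C(S^2)$.

Let $\vp=u|_\Gamma$ and $v=\beta u/(1-\gamma)$. Green's formula shows that
$$
\int v\cdot\nabla\chi=\int_\Gamma\chi\,\vp\cdot n,\qquad
\int v\cdot\Delta\psi=2\int_\Gamma\vp\cdot e(\psi)n
$$
for all $\chi\in C_0^\infty(\R^3)$ and all solenoidal
$\psi\in C_0^\infty(\R^3)$. The same identities hold with $W\vp$ in place of
$v$. For smooth densities with compact support in the faces this follows from
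Lemma \ref{Jumps}, and in general by bounded pointwise approximation. Thus
$v-W\vp$ is solenoidal with harmonic curl, hence biharmonic. It is bounded,
hence constant, and by homogeneity it vanishes. In particular $\vp\ne0$. Taking
limits from $G^+$ we get $\vp/(1-\gamma)=\frac12(K\vp+\vp)$, which is the
assertion with $\zeta=(1+\gamma)/(1-\gamma)$.
\end{proof}

\section{Solvability and Neumann's series}\label{sec-Main}

We can now prove the main result.

\begin{theorem}\label{Maintheorem}
Let $\Gamma$ be the boundary of a polyhedron, and consider $K=K_\kappa$ on
$C(\Gamma)$.
\begin{enumerate}[i)]
\item For $0\le\kappa\le1$ the operators $I\pm K$ are Fredholm of index zero.
If $\kappa<1$, then $I+K$ is invertible and $\ker(I-K)=\C^3$. If $\kappa=1$,
the range of $I+K$ consists of all $f$ with $\int_\Gamma f\cdot n\,dS=0$, and
$\ker(I-K)$ consists of the rigid motions.
\item If $\kappa<\kappa_0$, the spectral radius of $K$ on $C(\Gamma)/\C^3$ is
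less than one. For every $f\in C(\Gamma)$ the series \eqref{Series} converges
uniformly, at a geometric rate, and $W\vp$ has the interior boundary values
$f$.
\item There is a polyhedron, homeomorphic to a ball, on which the essential
spectral radius of $K_\kappa$ exceeds one for $\kappa=1$ and along a sequence
$\kappa\uparrow1$. For these $\kappa$ the series \eqref{Series} diverges for
some $f\in C(\Gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The Fredholm assertions are contained in Proposition \ref{Fredholm}. To
determine the kernels, note that $u=W\vp=O(|x|^{-2})$ and $\sigma=O(|x|^{-3})$
at infinity. By \eqref{Caccioppoli}, the solutions in Remark \ref{Reduction}
have energy zero. By \eqref{Energy} they are rigid motions, and constants if
$\kappa<1$. In $G^-$ they vanish together with their stress.

i) Let $K\vp=\vp$. Then $u$ and $\sigma$ vanish in $G^-$, so $u$ solves (N) in
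$G^+$, and $\vp=u^+$ is of the asserted form. Conversely, constants are fixed
by $K$. Rigid motions are fixed by $K_1$, because for them
$\theta\theta^t\vp(y)=\theta\theta^t\vp(x)$ when $\theta$ is parallel to $y-x$.

Let $K\vp=-\vp$. Then $u=0$ in $G^+$, and $q$ is constant there. If this
constant is zero, then $u$ solves (N) in $G^-$, and $\vp=0$. This is always the
case for $\kappa<1$, so $I+K$ is invertible. For $\kappa=1$ the kernel, and
hence the cokernel, has dimension at most one. Since $\dv W_1\vp=0$, every
element of the range has flux zero, and the description of the range follows.

ii) For $|\zeta|\ge1$ the operator $K-\zeta$ has index zero on
$C(\Gamma)/\C^3$, so it suffices to show that it is injective there. Let
$(K-\zeta)\vp=b\in\C^3$. If $\zeta\ne1$, we can subtract a constant from $\vp$
and assume that $b=0$. Then $\vp=0$, by i) if $\zeta=-1$, and otherwise because
the solution of (T) with trace $\vp$ vanishes in $G^-$. If $\zeta=1$, then
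$u-b/2$ is a tame solution of (D) in $G^-$. Its energy vanishes by
\eqref{Caccioppoli}, so $u=0$ in $G^-$ and $b=0$. Now $\vp$ is constant by i).

Since $I-K$ vanishes on $\C^3$, the norms of $(I-K)K^j$ decay geometrically.
The sum \eqref{Series} satisfies $(I+K)\vp=(f+Kf)+(f-Kf)=2f$, and Lemmas
\ref{Jumps} and \ref{Constants} give the boundary values.

iii) Let the cone, $\vp$ and $\zeta$ be as in Proposition \ref{Eigenfunction},
and let $G=G^+\cap(-1,1)^3$. Choose $\chi\in C_0^\infty(-2,-1)$ with
$\max|\chi|=1$, and put $\vp_j=\chi(j^{-1}\log r)\vp$. For $x$ on the cone and
$s\ge2$, the set of all $y$ with $|y|/|x|\notin[1/s,s]$ has
$|\omega_x|$-measure $O(1/s)$ by \eqref{Angle} and the definition of
$\omega_x$. Therefore
$$
|(K-\zeta)\vp_j(x)|\le\frac Cj\int\Bigl|\log\frac{|y|}{|x|}\Bigr|\,
d|\omega_x|(y)\le\frac{C'}j .
$$
On the surface of the cube $K\vp_j\to0$ uniformly, because the supports shrink
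to the origin. The $\vp_j\in C(\partial G)$ have constant norm and tend to zero
pointwise, so they have no convergent subsequence. Hence $K_1-\zeta$ is not
Fredholm.

The operator $K_\kappa$ is an affine function of $\kappa\in\C$. By Vesentini's
theorem, its spectral radius in the Calkin algebra is subharmonic in $\kappa$.
The value of a subharmonic function at the endpoint of a segment equals its
upper limit along the segment (see \cite[Sections 3.8 and 6.4]{Ran} for both
facts). This gives the sequence $\kappa\uparrow1$. Finally, if \eqref{Series}
converged for all $f$, the operators $K^j(I-K)$ would be uniformly bounded.
This is impossible when the spectrum of $K$ contains a point of modulus greater
than one.
\end{proof}

\end{document}
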